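# A short proof that almost Blow-analytically equivalent Nash germs are almost Blow-Nash equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fichou and Shiota proved that Nash function germs which become analytically equivalent after analytic blowings-up become Nash equivalent after Nash blowings-up. We give a short proof. We join the analytic blowings-up to Nash ones by an analytic one-parameter family, and trivialize the family by the flow of one vector field.

## 1. Introduction

Analytic means real analytic, and Nash means analytic and semialgebraic. We write $\operatorname{Sing}f$ for the critical set of $f$. Finitely many closed submanifolds have *normal crossings* if, near each point, those passing through it are coordinate subspaces of one chart.

A *tower* is a composite $\pi:N=M_m\to\dots\to M_0=U$ of blowings-up along closed analytic submanifolds $C_i\subset M_i$. The *exceptional hypersurfaces* of $M_i$ are the preimage of $C_{i-1}$ and the strict transforms of the exceptional hypersurfaces of $M_{i-1}$. The tower is *admissible for $f$* if each $C_i$ has codimension at least 2, lies over $\operatorname{Sing}f$, and has normal crossings with the exceptional hypersurfaces. It is *Nash* if $U$ and the centres are Nash.

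Let $f,g$ be function germs along a compact set $X\subset M$. Following [FS1], they are *almost Blow-analytically R-L equivalent* if
$$\tau\circ f\circ\pi_f=g\circ\pi_g\circ h. \tag{1}$$
Here $\pi_f,\pi_g$ are towers over neighbourhoods of $X$, admissible for $f,g$ respectively. The map $h$ is a germ of analytic diffeomorphism carrying $\pi_f^{-1}(X)$ onto $\pi_g^{-1}(X)$, and $\tau$ is an analytic diffeomorphism of $\mathbb R$. If all these data are Nash, $f$ and $g$ are *almost Blow-Nash R-L equivalent*. One omits "R-L" when $\tau=\mathrm{id}$.

**Theorem.** *Let $X$ be a compact semialgebraic subset of a Nash manifold $M$, and let $f,g$ be Nash germs along $X$. Assume that $X\setminus\operatorname{Sing}f$ is open in $M$. If $f$ and $g$ are almost Blow-analytically equivalent, then they are almost Blow-Nash equivalent. The same holds for R-L equivalence.*

**Previous work.** Fichou and Shiota [FS1, §1.4] proved the cases $X=M$ and $X\subset\operatorname{Sing}f$, both of which satisfy our hypothesis. I know of no other proof. They embed a tower in a product with projective spaces, encode it by equations, and approximate the solutions. For this they prove a nested version of the approximation theorem of Coste, Ruiz and Shiota [CRS]; see [FQS] for later applications.

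To compare the old and new towers, they perturb sheaves of relations and build diffeomorphisms at every level. They then use equivalence theorems for normal crossing functions from [FS2]. Control of $X$ requires canonical Nash germ decompositions, and the R-L case has a separate argument.

**What is new.** The contribution is the proof; the slightly weaker hypothesis on $X$ is a by-product. There are three simplifications.

1. We approximate along an analytic path (Proposition 1). One vector field at the top of the tower then replaces the intermediate diffeomorphisms, the Whitney topologies and the results of [FS2]. It also handles $\tau$.
2. One lemma on monomial ideals (Lemma 2) preserves smoothness of the centres and all normal crossing conditions. Explicit generators for the ideal of a blowing-up are not needed.
3. The set $X$ is controlled by the vanishing order of one function (Lemma 3).

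No result of [FS1] or [FS2] is used. We neither need nor reprove the closeness to the identity asserted in [FS1, Theorem 2.4].

**Borrowed ideas.** Encoding a tower by nested equations comes from [FS1]. The use of Popescu's theorem near a compact set follows [CRS], and the induction in Proposition 1 is modelled on nested smoothing [Sp, §11]. Deforming to a Nash object and then trivializing is Mostowski's method, based on Płoski's form of Artin approximation; see [BPR] for a local, topological version. The flow argument is Moser's path method, globalized by Cartan's theorems as in [FS2].

## 2. Standard results used

Put $I=[0,1]$. Let $\mathcal O(K)$ be the ring of analytic germs along a compact set $K$, and let $\operatorname{ord}$ denote vanishing order. Towers are proper, and we freely shrink their base around $X$. Besides elementary semialgebraic geometry [BCR], we use the following results.

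**Cartan's Theorems A and B** [C]. A coherent sheaf on an analytic manifold is generated by global sections and has $H^1=0$. Hence analytic functions extend from closed submanifolds, and a locally solvable linear system with analytic coefficients is globally solvable.

**Popescu's theorem** ([P]; in this form [St, Tags 07GC, 07CI]). Let $B\to\Lambda$ be a regular homomorphism of Noetherian rings. Every $B$-algebra map from a finitely generated $B$-algebra to $\Lambda$ factors through an algebra $B[z,w]/(E)$ in which $\det(\partial E/\partial w)$ is invertible. Here $z,w$ are tuples of variables, and $E$ is a tuple of polynomials of the same length as $w$.

**Noetherianity and excellence.** For compact semialgebraic $K\subset\mathbb R^n$, the ring $\mathcal O(K)$ is Noetherian [F]. A regular $\mathbb R$-algebra is excellent if its maximal ideals have height $n$ and residue field $\mathbb R$, and it has derivations $D_i$ and elements $x_j$ with $D_ix_j=\delta_{ij}$ for $1\le i,j\le n$ [M, Theorem 102].

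**Hironaka's theorem** ([H]; in this form [BM, Theorem 1.6 and (1.2)]). Let $\psi$ be an analytic function with no zero germ. Near any compact set there is a finite sequence of blowings-up with smooth centres, possibly of codimension 1, with the following properties.

- Each centre lies over $\{\operatorname{ord}\psi\ge2\}$ and has normal crossings with the exceptional hypersurfaces.
- On each centre, the strict transform of $\psi$ has locally constant order.
- The last strict transform has order at most 1, and its zero set has normal crossings with the exceptional hypersurfaces.

**The Artin–Mazur theorem** ([BCR, Theorem 8.4.4], applied to each component). Given finitely many Nash functions on a Nash manifold, there is a Nash diffeomorphism onto an open subset of a real algebraic set which turns them into polynomials.

## 3. Deforming analytic functions to Nash functions

Let $K$ be a compact semialgebraic subset of a Nash manifold, and let $S\subset\mathcal O(K)$ be finite. An *$\varepsilon$-deformation* of $S$ assigns to each $a\in S$ a germ $\tilde a(p,t)\in\mathcal O(K\times I)$ such that:

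- **(D1)** $\tilde a(\cdot,0)=a$, and $\tilde a(\cdot,1)$ is Nash;
- **(D2)** every real polynomial relation among the $a$ also holds among the $\tilde a$;
- **(D3)** $|\tilde a-a|+|d_p(\tilde a-a)|<\varepsilon$ on $K\times I$;
- **(D4)** $\tilde a=a$ if $a$ is Nash.

**Proposition 1.** *Let $K_0,\dots,K_m$ be nonempty compact semialgebraic subsets of Nash manifolds. Put $K^i=K_0\times\dots\times K_i$ and $\mathcal O_i=\mathcal O(K^i)$, so that $\mathcal O_0\subset\dots\subset\mathcal O_m$. For every $\varepsilon>0$, every finite $S\subset\mathcal O_m$ has an $\varepsilon$-deformation such that $\tilde a\in\mathcal O(K^i\times I)$ whenever $a\in\mathcal O_i$.*

*Proof.* By composing with Nash tubular retractions, and restricting at the end, we may assume that the ambient manifolds are Euclidean spaces. Add their coordinates to $S$. We use induction on $m$, starting from $\mathcal O_{-1}=\mathbb R$, where nothing moves. Let $y$ be the last block of coordinates and put $B=\mathcal O_{m-1}[y]\subset\mathcal O_m$.

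*The inclusion $B\to\mathcal O_m$ is regular.* Every maximal ideal of $\mathcal O_i$ is the ideal of a point of $K^i$, by compactness and sums of squares. By Theorem B, its $k$-th power consists of the germs of order at least $k$ there. So the completion is the formal power series ring. Thus $\mathcal O_i$ is regular and excellent, and $B$ is excellent.

For $p\in K^m$, the local rings $B_p$ and $(\mathcal O_m)_p$ have the same completion. It is regular over the first and faithfully flat over the second. Hence $B_p\to(\mathcal O_m)_p$ is regular [M, (33.B)].

*Equations.* Apply Popescu's theorem to $B[S]\subset\mathcal O_m$. Let $\zeta,\omega$ be the images of $z,w$ in $\mathcal O_m$. Represent the image of each $a\in S$ by a polynomial $A_a\in B[z,w]$, taking $A_a=a$ when $a\in B$. Then
$$E(\zeta,\omega)=0,\qquad \det\frac{\partial E}{\partial w}(\zeta,\omega)\ne0\ \text{ on }K^m,\qquad a=A_a(\zeta,\omega).$$
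For each of finitely many generators $P$ of the ideal of real polynomial relations among $S$, there is an identity
$$P\big((A_a)_{a\in S}\big)=\sum_l H_{P,l}E_l\quad\text{in }\mathcal O_{m-1}[y,z,w]. \tag{2}$$
Let $\kappa$ be the tuple of all coefficients, in $\mathcal O_{m-1}$, of the $E_l$, $A_a$ and $H_{P,l}$.

*The deformation.* By induction take a $\delta$-deformation $\tilde\kappa$ of $\kappa$. It gives polynomials $\tilde E,\tilde A_a,\tilde H$. These satisfy (2), since (2) amounts to real polynomial relations among the entries of $\kappa$. Choose a polynomial map $\zeta_1$ that is $\delta$-close to $\zeta$ in $C^1$ on $K^m$, and put $\tilde\zeta=(1-t)\zeta+t\zeta_1$.

Regard the coefficients of $E$ as variables. The implicit function theorem solves $E=0$ for $w$ by an analytic function $\Omega$, defined near the compact graph of $(\kappa,\zeta)$ over $K^m$, with $\Omega(p,\kappa,\zeta)=\omega$. For small $\delta$ set
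$$\tilde\omega=\Omega(p,\tilde\kappa,\tilde\zeta),\qquad \tilde a=\tilde A_a(\tilde\zeta,\tilde\omega).$$
At $t=0$ we recover $a$. At $t=1$, the map $\tilde\omega$ is a nondegenerate solution of Nash equations, so it is Nash. This proves (D1). Identity (2) gives (D2), and (D3) holds for small $\delta$. Elements of $S\cap\mathcal O_{m-1}$ keep the deformation given by induction, so they depend only on the required variables.

Finally, the coordinates are not moved. A Nash germ $a$ satisfies $P(p,a(p))=0$ for some nonzero polynomial $P$, so $P(p,\tilde a(p,t))=0$. For a dense set of $p$ near $K^m$, the continuous function $\tilde a(p,\cdot)$ therefore takes finitely many values and is constant. This proves (D4). ∎

Call a finite collection of tuples in $\mathcal O(K)$ a *monomial system* if the following holds. At each $p\in K$ there is a chart $x$, centred at $p$ and consisting of elements of $\mathcal O(K)$, in which the local ideal of each tuple is generated by monomials. The zero and unit ideals are allowed.

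**Lemma 2.** *Given a monomial system, there are $\varepsilon>0$ and a finite $S\subset\mathcal O(K)$ with the following property. For every $\varepsilon$-deformation of $S$, near each point of $K\times I$, one of these charts $x$ gives a chart $(\tilde x,t)$ in which the ideals of the deformed tuples are generated by the same monomials in $\tilde x$.*

*Proof.* Suppose that $a,b_1,\dots,b_k\in\mathcal O(K)$ and that $a$ lies in the ideal generated by the $b_j$ at $p$. Theorem A, applied to their coherent sheaf of relations, gives an identity
$$ua=\sum\lambda_jb_j\quad\text{in }\mathcal O(K),\qquad u(p)\neq0.$$
Finitely many such identities express the assumed equalities of ideals at $p$. Choose a compact neighbourhood $V$ of $p$ in $K$ on which the functions $u$ and the form $dx_1\wedge\dots\wedge dx_n$ do not vanish.

Finitely many such $V$ cover $K$. Let $S$ consist of all the functions involved. The identities persist by (D2). For small $\varepsilon$, the nonvanishing persists on each $V\times I$ by (D3). ∎

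## 4. Resolutions

Fix a Nash representative of $f$ near $X$, and assume that $X\setminus\operatorname{Sing}f$ is open. Fix a finite set $\Sigma\subset\mathbb R$ containing the critical values of $f$. Describe $X$ by sign conditions on polynomials $p_1,\dots,p_r$. Put
$$s=|df|^2,\qquad Q=\{s,\ s+p_1^2,\dots,s+p_r^2\}\cup\{f-c:c\in\Sigma\}.$$

A *resolution* of $f$ is an admissible tower $\pi:N\to U$ together with an analytic function $\varphi$ on $N$ such that:

- **(R1)** locally, $\varphi$ is a unit times a monomial in the equations of a fixed family of closed smooth hypersurfaces with normal crossings;
- **(R2)** at each point, the germ of $\varphi$ is nonzero, and for $a\in Q$ the germ of $a\circ\pi$ is zero or divides $\varphi$;
- **(R3)** $f\circ\pi$ maps $\{\varphi=0\}$ into $\Sigma$.

Orders are additive and upper semicontinuous. This has a consequence that we use twice:

$(*)$ *On a set where a function has locally constant finite order, so does each of its factors.*

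**Lemma 3.** *Let $\pi$ be any analytic map from a manifold to $U$, and let $\varphi$ satisfy (R2). A path along which $\operatorname{ord}\varphi$ is constant lies entirely inside or entirely outside $\pi^{-1}(X)$.*

*Proof.* By $(*)$, each $a\in Q$ vanishes everywhere or nowhere on the image of the path. If $s$ vanishes nowhere, the image lies in $U\setminus\operatorname{Sing}f$, in which $X\setminus\operatorname{Sing}f$ is open and closed. Otherwise each $p_j$ vanishes everywhere or nowhere on the image, and so has constant sign. ∎

**Lemma 4.** *Assume (1), and enlarge $\Sigma$ so that $\tau(\Sigma)$ contains the critical values of $g$. Then $X\setminus\operatorname{Sing}g$ is open. After prolonging the towers and lifting $h$, there is $\varphi$ such that $(\pi_f,\varphi)$ and $(\pi_g,\varphi\circ h^{-1})$ are resolutions of $f$ and $g$, relative to $\Sigma$ and $\tau(\Sigma)$.*

*Proof.* Use $h$ to identify the tops of the towers near $Y=\pi_f^{-1}(X)$. Put $F=f\circ\pi_f$. By admissibility and (1),
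$$\operatorname{Sing}F=\pi_f^{-1}(\operatorname{Sing}f)=\pi_g^{-1}(\operatorname{Sing}g),$$
and both towers are open embeddings off this set. So $Y\setminus\operatorname{Sing}F$ is open, and hence so is $X\setminus\operatorname{Sing}g$.

Let $\psi$ be the product of the following functions near $Y$:

- the functions $F-c$ for $c\in\Sigma$;
- the pullbacks of $s$ and the $s+p_j^2$, and of their analogues for $g$;
- a function whose zero set is the union of the exceptional hypersurfaces of both towers, obtained from Theorem A and sums of squares.

On a component where a factor vanishes identically, replace that factor by 1. Then
$$\{\psi=0\}\subset F^{-1}(\Sigma),\qquad\{\operatorname{ord}\psi\ge2\}\subset\operatorname{Sing}F.$$
Apply Hironaka's theorem to $\psi$, append the resulting sequence to both towers, and let $\varphi$ be the pullback of $\psi$. Conditions (R1)–(R3) hold on both sides, since $\tau\circ F-\tau(c)$ is a unit times $F-c$.

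It remains to check admissibility. The new centres lie over $\operatorname{Sing}F$. Fix one of the two original towers, and call the strict transforms of its exceptional hypersurfaces *old*. Assume inductively that, at each point, the old and new exceptional hypersurfaces have equations with independent differentials.

Let $z$ be a point of the next centre $C$. The local equation of an old hypersurface divides the strict transform of $\psi$. By $(*)$, every old hypersurface through $z$ therefore contains $C$ near $z$. The hypersurfaces through $z$ that do not contain $C$ near $z$ are thus new, and their equations have independent differentials on $C$.

Complete the equations of the hypersurfaces containing $C$ to a minimal system of equations for $C$. Add the equations of the other hypersurfaces, and complete to a chart. This shows that $C$ has normal crossings with all of them, so the induction continues.

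Finally, omit the components of centres of codimension 1, whose blowings-up are isomorphisms. ∎

## 5. Deforming a resolution

**Proposition 5.** *Let $(\pi:N\to U,\varphi)$ be a resolution of $f$. Let $\tau$ and $\tau_1$ be analytic diffeomorphisms of $\mathbb R$ that have the same orientation and agree on $\Sigma$. Then there are*

- *a Nash tower $\pi':N'\to U'\supset X$, admissible for $f$,*
- *a Nash function $\varphi'$ on $N'$ satisfying (R2), and*
- *a germ of analytic diffeomorphism $\eta:(N,\pi^{-1}X)\to(N',\pi'^{-1}X)$,*

*such that*
$$\tau_1\circ f\circ\pi'\circ\eta=\tau\circ f\circ\pi,\qquad \varphi'\circ\eta=\text{unit}\cdot\varphi .$$

*Proof.* **Step 1: equations.** Recall that if a tuple $b$ generates the ideal of a centre, then the blowing-up is the closure of the graph of the projective map $[b]$. Using Theorem A, we thus embed each $M_i$ as a closed submanifold of
$$T_i=U\times\mathbb P_1\times\dots\times\mathbb P_i .$$
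Here $\mathbb P_j$ is a real projective space, viewed as the Nash manifold of orthogonal projection matrices $y_j$ of rank one.

Take $K_0=X$ and $K_j=\mathbb P_j$. Let $e_i$ and $b_i$ be tuples generating the ideals of $M_i$ and $C_i$ in $\mathcal O_i$, where $b_i$ is the tuple used to embed $M_{i+1}$. Extend $\varphi$ to an element of $\mathcal O_m$. Entry by entry, we have
$$e_i\in(e_{i+1}),\qquad y_{i+1}b_i-b_i\in(e_{i+1}),\qquad s\in(b_i). \tag{3}$$

We claim that the following are monomial systems:

- **(a)** in each $\mathcal O_i$: the tuples $e_i$, $b_i$ (if $i<m$), and $(e_i,b_j)$ for $j<i$;
- **(b)** in $\mathcal O_m$: the tuples $e_m$, $(e_m,\varphi)$, and $(e_m,a)$ for $a\in Q$.

The ideal of $C_j$ pulls back on $M_i$ to a monomial in the equations of the exceptional hypersurfaces. So by admissibility, (R1) and (R2), it suffices to straighten a normal crossing family in $T_i$ at a point $p$ by *global* functions.

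Start with a local chart $v$ that straightens it. For each $l$, consider the coherent ideal of functions vanishing at $p$ and on those members of the family on which $v_l$ vanishes near $p$. By Theorem A, it has a global section $x_l$ with $dx_l(p)=dv_l(p)$. The chart $x$ straightens the family, which proves the claim.

**Step 2: a family of towers.** Apply Proposition 1 to all the functions supplied by Lemma 2 for these systems, together with the functions and coefficients occurring in (3). Shrink $U$ to a semialgebraic neighbourhood of $X$, and take a small open interval $J\supset I$. Since the $\mathbb P_j$ are compact, the conclusions of Lemma 2 then hold on all of $T_i\times J$. Put
$$\tilde M_i=\{\tilde e_i=0\},\qquad\tilde C_i=\{\tilde b_i=0\}\qquad\text{in }T_i\times J.$$

By (a), these sets and the preimages of the earlier $\tilde C_j$ are described in charts $(\tilde x,t)$ by the original monomials. So they keep their smoothness, codimensions and normal crossings, and are locally products with the $t$-axis. By (3) and (D4), $\tilde C_i$ lies over $\operatorname{Sing}f$. Also $\tilde M_0=U\times J$.

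We show by induction that $\tilde M_{i+1}$ is the blowing-up $\mathcal B$ of $\tilde M_i$ along $\tilde C_i$. By (3), it lies in the graph of $[\tilde b_i]$ over $\tilde M_i$ wherever $\tilde b_i\ne0$. By (a), such points are dense in $\tilde M_{i+1}$. Hence $\tilde M_{i+1}$ is a closed submanifold of $\mathcal B$ of full dimension, that is, a union of components.

The map $\mathcal B\to U\times J$ is proper and surjective with connected fibres. So the components of $\mathcal B$ are the preimages of those of $U\times J$. Each of them meets $M_{i+1}\times\{0\}\subset\tilde M_{i+1}$. Thus $\tilde M_{i+1}=\mathcal B$.

Write $\tilde N=\tilde M_m$, with projection $\tilde\pi:\tilde N\to U$. By the local product structure and (D1), the slice $t=1$ is an admissible Nash tower $\pi':N'\to U$. Let $\varphi'=\tilde\varphi|_{N'}$.

By (b), $\tilde N$ has charts $(x,t)$ in which $\tilde\varphi$ is a unit times a monomial in $x$. Conditions (R2) and (R3) can be read off from the monomials in (b). They therefore hold for $(\tilde\pi,\tilde\varphi)$ and for $(\pi',\varphi')$.

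**Step 3: the flow.** For $t\in I$, the function $(1-t)\tau+t\tau_1$ has nowhere zero derivative and agrees with $\tau$ on $\Sigma$. On $\tilde N$ put
$$\Phi=\big((1-t)\tau+t\tau_1\big)\circ f\circ\tilde\pi .$$
Let $Z\subset\tilde N$ be the compact set lying over $X\times I$. We seek an analytic vector field $\xi$ and an analytic function $\lambda$ near $Z$ with
$$\xi t=1,\qquad \xi\Phi=0,\qquad \xi\tilde\varphi=\lambda\tilde\varphi. \tag{4}$$
This system is linear in $(\xi,\lambda)$. By Theorem B, it suffices to solve it near each $z\in Z$. Use a chart $(x,t)$ as above, and let $c=f(\tilde\pi(z))$.

*Suppose $c\notin\Sigma$.* Then $\tilde\varphi(z)\neq0$ by (R3). The point $z$ lies over a regular point of $f$, hence over no centre, so $\partial_j\Phi(z)\ne0$ for some $j$. Take
$$\xi=\partial_t-\frac{\partial_t\Phi}{\partial_j\Phi}\,\partial_j .$$

*Suppose $c\in\Sigma$.* Then $\Phi-\tau(c)$ is a unit times $f\circ\tilde\pi-c$. If this germ is zero, take $\xi=\partial_t$. Otherwise (R2) gives $\Phi-\tau(c)=ux^\beta$ with $u$ a unit, and there is $j$ with $\beta_j>0$ and $x_j(z)=0$. Take
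$$\xi=\partial_t-\frac{\partial_tu}{\beta_ju+x_j\partial_ju}\;x_j\partial_j .$$
Then $\xi\Phi=0$. Both $\partial_t$ and $x_j\partial_j$ preserve the ideal $(\tilde\varphi)$, so (4) holds.

Now let $\xi$ solve (4) near $Z$. Its flow preserves $\Phi$ and multiplies $\tilde\varphi$ by units, so it preserves $\operatorname{ord}\tilde\varphi$. By Lemma 3, a trajectory through a point of $Z$ stays over $X$. Since $Z$ is compact, the trajectory extends from $t=0$ to $t=1$. The time-one map is the required $\eta$. ∎

## 6. Proof of the Theorem

Start from (1), and take the two resolutions given by Lemma 4.

**Choice of $\tau_1$.** If $\tau=\mathrm{id}$, take $\tau_1=\mathrm{id}$. Otherwise choose a polynomial $\tau_1$ with nowhere zero derivative, with the orientation of $\tau$, and equal to $\tau$ on $\Sigma$. It is a Nash diffeomorphism of $\mathbb R$.

To see that it exists, consider the restrictions to $\Sigma$ of polynomials with everywhere positive derivative. They form a convex subset of the open set of strictly increasing functions $\Sigma\to\mathbb R$. This subset is dense: take a $C^1$ interpolant $\theta$ with $\theta'>0$, approximate $\sqrt{\theta'}$ by a polynomial $q$ on a compact interval containing $\Sigma$, and integrate $q^2+\delta$ for small $\delta>0$. A convex set that is dense in an open subset of $\mathbb R^\Sigma$ contains that open set. If $\tau$ is decreasing, apply this to $-\tau$.

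**Nash towers.** Apply Proposition 5 to $f$ with $(\tau,\tau_1)$, and to $g$ with $(\mathrm{id},\mathrm{id})$. We obtain admissible Nash towers $\pi_f',\pi_g'$ with tops $N',L'$, Nash functions $\varphi_f',\varphi_g'$, and germs $\eta_f,\eta_g$. Put
$$F'=\tau_1\circ f\circ\pi_f',\qquad G'=g\circ\pi_g',\qquad Y_f=\pi_f'^{-1}(X),\qquad Y_g=\pi_g'^{-1}(X).$$
The germ of analytic diffeomorphism $k=\eta_g\circ h\circ\eta_f^{-1}:(N',Y_f)\to(L',Y_g)$ satisfies
$$G'\circ k=F',\qquad\varphi_g'\circ k=u\,\varphi_f', \tag{5}$$
where $u$ is a unit.

**A Nash diffeomorphism.** By the Artin–Mazur theorem, we may assume that $L'$ is open in a real algebraic set $V$, and that $G'$ and $\varphi_g'$ are polynomials. Then (5), and the condition that $k$ maps into $V$, are polynomial relations among $u$, $F'$, $\varphi_f'$ and the components of $k$.

Apply Proposition 1 to these germs, with $m=0$ and $K_0=Y_f$. By (D4), $F'$ and $\varphi_f'$ do not move. For small $\varepsilon$ we obtain an analytic family of local diffeomorphisms $k_t:W\to L'$, $t\in I$, on a neighbourhood $W$ of $Y_f$. They satisfy (5) with units $u_t$. Moreover $k_0=k$, and $k_1$ is Nash.

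For $z\in W$, equation (5) shows that $\operatorname{ord}\varphi_g'$ is constant along the path $t\mapsto k_t(z)$. By Lemma 3,
$$k_t^{-1}(Y_g)=k_0^{-1}(Y_g)=Y_f\qquad\text{for all }t\in I.$$
Hence $(z,t)\mapsto(k_t(z),t)$ is a local homeomorphism $Y_f\times I\to Y_g\times I$. These spaces are compact Hausdorff, so the number of preimages of a point is locally constant. It is 1 at $t=0$, and hence everywhere.

Thus the Nash local diffeomorphism $k_1$ maps the compact set $Y_f$ bijectively onto $Y_g$. It is therefore a Nash diffeomorphism between open semialgebraic neighbourhoods of these sets, and
$$\tau_1\circ f\circ\pi_f'=g\circ\pi_g'\circ k_1 .$$
Since $\tau_1=\mathrm{id}$ when $\tau=\mathrm{id}$, both assertions of the Theorem follow. ∎
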